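# Minimality of 𝓑-free lattice systems: the exact range of the Toeplitz and coprimality criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dymek, Kasjan and Kułaga-Przymus studied minimality of $\mathscr B$-free systems defined by ideals in the ring of integers of a number field. We replace ideals by lattices invariant under an arbitrary ring $R$ of integer matrices, and determine exactly the rings for which each part of their main theorems holds. Minimality is equivalent to the Toeplitz property precisely when $R$ is irreducible over $\mathbb Q$. The arithmetic description of the minimal subset holds precisely for a larger class, defined by an eigenvalue condition. The classification also shows that their four-way equivalence needs class number one, and supplies the correct criterion for all number fields. In addition, we give a minimality criterion for arbitrary lattices and an extension to just-infinite groups with operators.

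## 1. Introduction

Let $G=\mathbb Z^d$ and $V=\mathbb Q^d$. A *lattice* is a subgroup of finite index in $G$. For a family $\mathscr B$ of lattices put
$$\mathcal M=\bigcup_{\Lambda\in\mathscr B}\Lambda,\qquad \mathcal F=G\setminus\mathcal M,\qquad \eta=1_{\mathcal F}\in\{0,1\}^G .$$
Let $X_\eta$ be the orbit closure of $\eta$ under the shifts $(S_hx)(g)=x(g+h)$. The family is *primitive* if no member contains another. An array is *Toeplitz* if every position lies in a coset of a finite-index subgroup on which the array is constant. Toeplitz arrays have minimal orbit closures [CP].

Let $\mathscr D$ be the set of lattices $\Delta$ for which some infinite subfamily of $\mathscr B$ satisfies $\Lambda+\Lambda'=\Delta$ for all distinct members $\Lambda,\Lambda'$. For ideals in a ring of integers $\mathcal O_K$, this says that $\mathscr B$ contains $\Delta\mathcal C$ for some infinite pairwise coprime family $\mathcal C$. Put
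$$\mathcal M^*=\mathcal M\cup\bigcup_{\Delta\in\mathscr D}\Delta,\qquad \eta^*=1_{G\setminus\mathcal M^*}.$$
We study four conditions.

- **(M)** $X_\eta$ is minimal.
- **(T)** $\eta$ is Toeplitz.
- **(D)** $\mathscr D=\emptyset$.
- **(Y)** For all $x\in X_\eta$ and $\Lambda\in\mathscr B$, the support of $x$ misses exactly one coset of $\Lambda$.

### Previous results

For $d=1$, the system $X_\eta$ has a unique minimal subset [DKKL]. Kasjan, Keller and Lemańczyk [KKL] proved (T)⇔(D) for primitive families, and equivalence with (M) for taut ones. Keller [Ke] identified the minimal subset as $X_{\eta^*}$. Uniqueness of the minimal subset is a general property of weak model sets [KR].

The strongest multidimensional results that I know are those of Dymek, Kasjan and Kułaga-Przymus [DKK], for primitive families of ideals in $\mathcal O_K$.

- Their Theorem A says that $\eta^*$ is Toeplitz and that $X_{\eta^*}$ is the unique minimal subset of $X_\eta$.
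- Their Theorem B asserts that (M), (T), (D) and (Y) are equivalent.

For general lattices they show by example that a variant of (D) does not imply (T). Dymek [Dy] treats proximality for lattices and for ideals in $\mathcal O_K^m$. The recent papers [ADK, Ar] concern pairwise coprime moduli.

Theorem B of [DKK], as stated in the arXiv version, needs a correction. Let $\mathfrak d$ be a non-principal ideal and $\mathscr B=\{\mathfrak d\mathfrak p:\mathfrak p\text{ a maximal ideal}\}$. This family is primitive, and $\mathfrak d\in\mathscr D$. No element generates $\mathfrak d$, so $\mathcal M=\mathfrak d$ and $\eta$ is periodic. Thus (M) and (T) hold, while (D) and (Y) fail. The step that breaks is in the proof of their Theorem C: a primitive family of ideals need not be determined by its union.

### New results

The first theorem makes no assumption on the lattices.

**Theorem 1.** *For any family $\mathscr B$, the system $X_\eta$ is minimal if and only if, for every finite $A\subset\mathcal F$, there is $n\ge1$ such that the cosets $-a+\Lambda+nG$ with $a\in A$, $\Lambda\in\mathscr B$ do not cover $G$.*

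Now let $R\subset M_d(\mathbb Z)$ be any subring containing $1$. An *$R$-lattice* is an $R$-invariant lattice, and an *$R$-family* is a family of these. The choice $R=\mathbb Z$ gives all lattices. The choice $R=\mathcal O_K$, acting on itself, gives the setting of [DKK]. Call $R$

- *irreducible* if $0$ and $V$ are the only $R$-invariant subspaces of $V$;
- *separating* if, for every invariant subspace $L\ne V$, some $r\in R$ vanishes on $L$ and has $1$ as an eigenvalue;
- *principal* if every $R$-lattice has the form $Rg$;
- *locally principal* if $P/pP$ is a cyclic $R$-module for every $R$-lattice $P$ and every prime $p$.

Irreducible rings are separating (take $r=1$). Principal rings are locally principal.

**Theorem 2.** *The following are equivalent.*

(a) *$R$ is separating.*

(b) *For every $R$-family, $X_{\eta^*}$ is the unique minimal subset of $X_\eta$.*

(c) *For every $R$-family, $X_\eta$ is minimal if and only if $\mathcal M^*=\mathcal M$.*

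(d) *(D) implies (M) for every primitive $R$-family.*

**Theorem 3.** *If $R$ is irreducible, then for every $R$-family $\eta^*$ is Toeplitz, and (M)⇔(T). If $R$ is not irreducible, some primitive $R$-family satisfies (M), (D) and (Y), but not (T).*

**Theorem 4.** *Each of the six equivalences below holds for all primitive $R$-families if and only if $R$ has the stated property.*

| Equivalence | Property of $R$ |
|---|---|
| (M)⇔(T) | irreducible |
| (D)⇔(Y) | locally principal |
| (M)⇔(D) | principal and separating |
| (M)⇔(Y) | principal and separating |
| (T)⇔(D) | principal and irreducible |
| (T)⇔(Y) | principal and irreducible |

The irreducible case extends beyond $\mathbb Z^d$. Let $\Gamma$ be a countable group with a set $\Omega$ of endomorphisms. Call a subgroup *admissible* if it is normal and $\Omega$-invariant. For a family $\mathscr B$ of admissible subgroups of finite index, define $\mathscr D,\mathcal M^*,\eta,\eta^*$ as above, with products in place of sums.

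**Theorem 5.** *Suppose every nontrivial admissible subgroup of $\Gamma$ has finite index. Then $\eta^*$ is Toeplitz, $X_{\eta^*}$ is the unique minimal subset of $X_\eta$, and (M) ⇔ (T) ⇔ $\mathcal M^*=\mathcal M$.*

For commutative rings the conditions take a familiar form.

**Corollary 6.** *A commutative $R$ is separating if and only if $R=R_1\times\dots\times R_k$ and $G=G_1\oplus\dots\oplus G_k$, where each $R_i$ is an order in a number field and $G_i$ is isomorphic to a nonzero ideal of $R_i$. Such a ring is*

- *irreducible if and only if $k=1$;*
- *locally principal if and only if every $R_i$ is a maximal order;*
- *principal if and only if every $R_i$ is a maximal order of class number one.*

*In particular, the four-way equivalence holds for $\mathcal O_K$ exactly when $K$ has class number one.*

### Cases covered

1. Theorem 5 applies to ideals in non-maximal orders and in rings of $S$-integers of global fields, including $\mathbb F_q[t]$. It also applies to left ideals in orders of rational division algebras, and to normal subgroups of just-infinite groups.

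2. The four-way equivalence holds for left ideals of the Hurwitz quaternions. It holds for $M_n(\mathcal O_K)$ acting on $\mathcal O_K^n$ for every $K$ and $n\ge2$, because ideals of $\mathcal O_K$ have two generators.

3. Theorem 2 characterizes minimality for Dymek's ideals in $\mathcal O_K^m$, and in particular for rectangular lattices $a_1\mathbb Z\times\dots\times a_m\mathbb Z$. For $m\ge2$, minimality does not force $\eta$ to be Toeplitz.

4. The matrices $\left(\begin{smallmatrix}aI_{d-1}&b\\0&c\end{smallmatrix}\right)$ form a separating ring, since $\operatorname{diag}(0,\dots,0,1)$ kills every proper invariant subspace. Its lattices are the products $\Lambda\times n\mathbb Z$, with $\Lambda\supset n\mathbb Z^{d-1}$ arbitrary.

Section 6 shows that for general lattices no other definition of $\eta^*$ as a $\mathscr B'$-free array could rescue Theorem 2(b).

## 2. Arbitrary families of lattices

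As in the window approach of [KR, KKL], give $G$ the profinite topology, whose basic open sets are the cosets of the groups $nG$. Then $\mathcal M$ is open, and the interior of $\mathcal F$ is $\mathcal F^\circ=G\setminus\overline{\mathcal M}$. The completion of $G$ is $\widehat G=\prod_p\mathbb Z_p^d$. Let $\widehat R=\prod_p\mathbb Z_pR$ be the $\widehat{\mathbb Z}$-span of $R$ in $M_d(\widehat{\mathbb Z})$.

Call a pattern $w\in\{0,1\}^E$, with $E\subset G$ finite, *stable* if $\{h:S_h\eta|_E=w\}$ has nonempty interior. Let $X_0$ be the set of arrays all of whose finite restrictions are stable. Uniqueness in the next lemma is known [KR], but we need the description.

**Lemma 7.** *$X_0$ is the unique minimal subset of $X_\eta$.*

*Proof.* The set $O=\mathcal M\cup\mathcal F^\circ$ is open and dense, and $\eta$ is locally constant on it. For finite $E$, the set $O_E=\bigcap_{e\in E}(O-e)$ is open and dense, and $S_h\eta|_E$ is stable for $h\in O_E$. Restrictions and translates of stable patterns are stable. Hence $X_0$ is closed and invariant, and it is nonempty by compactness.

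A stable pattern occurs in $\eta$ along a coset of some $nG$. So it occurs in every translate of $\eta$ at some position in $[0,n)^d$. It therefore occurs in every $x\in X_\eta$. Thus $X_0$ lies in the orbit closure of every $x\in X_\eta$. ∎

Condition (b) below is a restatement of the covering condition in Theorem 1, so the next proposition proves that theorem.

**Proposition 8.** *The following are equivalent.*

(a) *$X_\eta$ is minimal.*

(b) *Every finite $A\subset\mathcal F$ has a translate inside $\mathcal F^\circ$.*

(c) *For every finite $A\subset\mathcal F$ and every $n\ge1$, there is $h\in nG$ with $A+h\subset\mathcal F^\circ$.*

*Proof.* (a)⇒(b). We have $\eta\in X_0$, so $\eta|_A$ is stable.

(b)⇒(c). Let $W$ be the closure of $\mathcal F$ in $\widehat G$. Then $W\cap G=\mathcal F$ and $(\operatorname{int}W)\cap G=\mathcal F^\circ$. Exhaust $\mathcal F$ by increasing finite sets $A_k$, and choose $h_k$ with $A_k+h_k\subset\mathcal F^\circ$. Along a subsequence, $h_k\to t\in\widehat G$. Then $W+t\subset W$.

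These two closed sets have images of equal size, and hence equal images, in every $\widehat G/n\widehat G$. So $W+t=W$. It follows that for large $k$ the point $h_k-t$ lies in the open set
$$\{h\in n\widehat G: A+h\subset\operatorname{int}W\}.$$
This set therefore meets the dense subgroup $G$, which gives (c).

(c)⇒(a). Given a finite $E$, choose $n$ with $(E\cap\mathcal M)+nG\subset\mathcal M$. The set of $h\in nG$ with $(E\cap\mathcal F)+h\subset\mathcal F^\circ$ is open and nonempty. On it, $S_h\eta|_E=\eta|_E$. Hence $\eta\in X_0$. ∎

The next lemma adapts the extraction argument in [DKK, Proposition D]. It uses no factorization.

**Lemma 9.** *A lattice $P$ lies in a member of $\mathscr B\cup\mathscr D$ if and only if, for every lattice $N$, some $\Lambda\in\mathscr B$ satisfies $P\subset\Lambda+N$.*

*Proof.* The forward implication is clear for members of $\mathscr B$. Let $\Delta\in\mathscr D$. Only finitely many subgroups contain $N$, so two distinct members of a subfamily defining $\Delta$ satisfy $\Lambda+N=\Lambda'+N$. This group contains $\Lambda+\Lambda'=\Delta$.

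Conversely, for a lattice $N\subset P$, let $\mathcal S(N)$ be the set of groups $\Lambda+N$, with $\Lambda\in\mathscr B$, that contain $P$. These sets are finite and nonempty, and $\mathcal S(N')\subset\mathcal S(N)$ when $N'\subset N$. So some $\Delta$ belongs to all of them.

If $\Delta\in\mathscr B$, we are done. Otherwise choose $\Lambda_j\in\mathscr B$ inductively with
$$\Lambda_j+(P\cap\Lambda_1\cap\dots\cap\Lambda_{j-1})=\Delta .$$
Then $\Lambda_i+\Lambda_j=\Delta$ for $i<j$. The $\Lambda_j$ are distinct because none equals $\Delta$. Thus $\Delta\in\mathscr D$. ∎

**Corollary 10.**

(i) *We have $\mathcal M\subset\mathcal M^*\subset\overline{\mathcal M}$. The systems $X_\eta$ and $X_{\eta^*}$ have the same minimal subset.*

(ii) *If $X_\eta$ is minimal, then $\mathcal M^*=\mathcal M$.*

(iii) *Let $\mathscr B$ be an $R$-family and $x\in\widehat G$. Suppose $\widehat Rx$ contains a lattice $P$ that lies in no member of $\mathscr B\cup\mathscr D$. Then every $g\in G$ sufficiently close to $x$ lies in $\mathcal F^\circ$.*

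*Proof.* (i) The inclusion $\mathcal M^*\subset\overline{\mathcal M}$ follows from Lemma 9. So $\eta$ and $\eta^*$ agree on the dense open set $O$, and have the same stable patterns. Apply Lemma 7 to $\mathscr B$ and to $\mathscr B\cup\mathscr D$.

(ii) Suppose $a\in\mathcal F\cap\Delta$ with $\Delta\in\mathscr D$. Choose $n$ with $nG\subset\Delta$. Then $a+nG\subset\overline{\mathcal M}$, contradicting Proposition 8(c).

(iii) By Lemma 9 there is $n$ with $P\not\subset\Lambda+nG$ for all $\Lambda\in\mathscr B$. For $g\in G\cap(x+n\widehat G)$ we have
$$P\subset(\widehat Rg+n\widehat G)\cap G=Rg+nG .$$
So $g$ lies in no member of $\mathscr B$. Thus the open set $G\cap(x+n\widehat G)$ lies in $\mathcal F$. ∎

**Lemma 11.** *(Y) holds if and only if $\mathcal F^\circ$ meets every nonzero coset of every $\Lambda\in\mathscr B$. In particular, (Y) implies (D).*

*Proof.* Suppose $\mathcal F^\circ$ meets every nonzero coset of $\Lambda$. Choose $n$ such that $nG\subset\Lambda$ and each such coset contains a coset of $nG$ inside $\mathcal F$. Any $x\in X_\eta$ is a limit of shifts $S_{h_k}\eta$ with $h_k$ constant modulo $nG$. Its support therefore misses exactly one coset of $\Lambda$.

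Suppose instead that $\mathcal F^\circ$ misses a nonzero coset of $\Lambda$. It also misses $\Lambda$. For $x\in X_0$, each finite subset of the support of $x$ has a translate in $\mathcal F^\circ$. So the support misses at least two cosets, and (Y) fails.

Finally, any $\Delta\in\mathscr D$ properly contains some $\Lambda\in\mathscr B$ and is disjoint from $\mathcal F^\circ$. Hence (Y) implies (D). ∎

## 3. Separating rings: proof of Theorem 2

The implication (b)⇒(c) follows from Corollary 10(ii), and (c)⇒(d) is immediate. We prove (a)⇒(b) and (d)⇒(a).

### 3.1. Sufficiency

When $R$ is reducible, a nonzero vector $a$ need not generate a lattice, so Corollary 10(iii) need not apply to it. The next lemma repairs finitely many vectors with a single translation.

**Lemma 12.** *Let $R$ be separating and $A\subset G$ finite. There is $t\in\widehat G$ such that, for each $a\in A$, the module $\widehat R(a+t)$ contains a lattice that contains $a$.*

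*Proof.* Let $(L_i)$ be the maximal proper invariant subspaces. Choose $r_i\in R$ and $0\neq u_i\in G$ with $r_iL_i=0$ and $r_iu_i=u_i$. If an invariant subspace $L$ is not contained in $L_i$, then $L+L_i=V$, and so
$$u_i\in r_iV=r_iL\subset L. \tag{1}$$

Taking $L=L_j$ shows that $r_ju_i=0$ for $j\ne i$. The $u_i$ are therefore linearly independent, and finite in number. Put $u=\sum_iu_i$. Since $r_iu=u_i\ne0$, the vector $u$ lies in no $L_i$. Hence $Ru$ is a lattice.

For $a\in A$ let $I(a)=\{i:a\notin L_i\}$. By (1), $u_i\in\mathbb QRa$ for $i\in I(a)$. After multiplying all the $u_i$ by one positive integer, we may write
$$\sum_{i\in I(a)}u_i=s_aa\quad\text{with } s_a\in R,\text{ for every }a\in A.$$
For any $\tau\in\widehat{\mathbb Z}$ we then have
$$\Big(1-\sum_{i\notin I(a)}r_i\Big)(a+\tau u)=(1+\tau s_a)a. \tag{2}$$

The polynomial $f(X)=\prod_{a\in A}\det(1+Xs_a)\in\mathbb Z[X]$ has $f(0)=1$. For primes $p>\deg f+1$, choose $\tau_p\in\mathbb Z_p^\times$ with $f(\tau_p)\in\mathbb Z_p^\times$. For the remaining primes put $\tau_p=p$, and let $q$ be their product. Then $\tau=(\tau_p)$ satisfies $\tau\widehat{\mathbb Z}=q\widehat{\mathbb Z}$, and $f(\tau)$ is a unit.

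By Cayley–Hamilton, each $1+\tau s_a$ is invertible in $\widehat R$. By (2), $\widehat R(a+\tau u)$ contains $a$, and hence also $\tau u$. It therefore contains the lattice $Ra+qRu$. Take $t=\tau u$. ∎

*Proof of (a)⇒(b).* Let $A\subset G\setminus\mathcal M^*$ be finite, and take $t$ from Lemma 12. A lattice containing a point of $A$ lies in no member of $\mathscr B\cup\mathscr D$. By Corollary 10(iii), $A+h\subset\mathcal F^\circ$ for all $h\in G$ close enough to $t$.

By Corollary 10(i), $\mathcal F^\circ$ is also the interior of $G\setminus\mathcal M^*$. Proposition 8, applied to $\mathscr B\cup\mathscr D$, shows that $X_{\eta^*}$ is minimal. By Corollary 10(i), it equals $X_0$. ∎

### 3.2. Necessity

Suppose $R$ is not separating. Choose a proper invariant subspace $L$ such that no element of the two-sided ideal
$$I=\{r\in R:rL=0\}$$
has eigenvalue $1$. Enlarging $L$, we may assume that it is maximal. We construct a primitive $R$-family that satisfies (D) but not (M).

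**Step 1.** *There is an integer $m\ge1$ such that no element of $J=I+mR$ fixes a nonzero vector of $V/L$.*

Eigenvalues on $V/L$ are eigenvalues on $V$. If $I$ acts as zero on $V/L$, take $m=2$. This works because $1/2$ is not an eigenvalue of an integer matrix.

Otherwise, consider the image of $\mathbb QR$ in $\operatorname{End}(V/L)$. It is a finite-dimensional algebra with a faithful simple module, so it is a simple algebra. The image of $\mathbb QI$ is a nonzero ideal in it, and therefore contains the identity. So some element of $I$ acts on $V/L$ as a positive integer $m$. For this $m$, the ideals $J$ and $I$ have the same image, which proves the claim.

The ring $R/J$ is finite. Let $\mathfrak n_1,\dots,\mathfrak n_k$ be the maximal left ideals of $R$ that contain $J$.

**Step 2.** *For each $j$ there is a nonzero $a_j\in H:=L\cap G$ with $\operatorname{Ann}_R(a_j)\subset\mathfrak n_j$.*

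Evaluation on a $\mathbb Z$-basis of $H$ embeds the left module $R/I$ in a finite direct sum of copies of $H$. So the simple module $R/\mathfrak n_j$ is a subquotient of that sum. A simple subquotient of a finite direct sum is a subquotient of a summand. Hence some submodule of $H$ maps onto $R/\mathfrak n_j$. Let $a_j$ be a preimage of $1+\mathfrak n_j$.

By the elementary divisor theorem, every subgroup $P\subset G$ satisfies
$$m^\ell G\cap P\subset mP\quad\text{for all large }\ell. \tag{3}$$
Fix $n\geq 1$ with $nG\cap Ra_j\subset mRa_j$ for all $j$. Let $\mathscr C_j$ be the set of $R$-lattices that contain some $m^\ell G$ and do not contain $a_j$.

**Step 3.** *For each $h\in nG\setminus L$ there is an index $j$, depending only on the line $\mathbb Qh$, such that $a_j+h$ lies in a member of $\mathscr C_j$.*

The left ideal $\mathfrak a=\{r:rh\in L\}$ depends only on $\mathbb Qh$. If $\mathfrak a+J=R$, some element of $J$ would fix $h$ modulo $L$, contrary to Step 1. So $\mathfrak a\subset\mathfrak n_j$ for some $j$; take the least one.

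On $P=Ra_j+Rh$ define
$$\phi:P\to R/\mathfrak n_j,\qquad \phi(ra_j+r'h)=r-r'+\mathfrak n_j .$$
To see that $\phi$ is well defined, suppose $ra_j+r'h=0$. Then $r'\in\mathfrak a\subset\mathfrak n_j$. Also $ra_j\in nG\cap Ra_j\subset mRa_j$, so $r\in mR+\operatorname{Ann}_R(a_j)\subset\mathfrak n_j$.

The map $\phi$ is $R$-linear. Its kernel contains $mP$ and $a_j+h$, but not $a_j$. Take $\ell$ as in (3), and put $\Lambda=\ker\phi+m^\ell G$. Then $\Lambda\cap P=\ker\phi$. Hence $\Lambda\in\mathscr C_j$ and $a_j+h\in\Lambda$.

**Step 4.** *The family.*

Choose distinct primes $q_1,\dots,q_k$, none of which divides any of the vectors $a_j$. Let $\mathscr B$ consist of the maximal members of
$$\{q_j\Lambda:\ 1\le j\le k,\ \Lambda\in\mathscr C_j\}.$$
This is a primitive $R$-family with the same union as the displayed family.

The indices of its members involve only primes dividing $c=mq_1\cdots q_k$. Suppose $\Delta\in\mathscr D$. By the pigeonhole principle, two distinct members $\Lambda,\Lambda'\ne\Delta$ of a defining subfamily satisfy $\Lambda+c\Delta=\Lambda'+c\Delta$. This group contains $\Lambda+\Lambda'$, so it equals $\Delta$. Then $[\Delta:\Lambda]>1$ is prime to $c$, a contradiction. So (D) holds.

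The set $A=\{q_1a_1,\dots,q_ka_k\}$ lies in $\mathcal F$. Indeed, $q_ja_j\notin q_j\Lambda$ for $\Lambda\in\mathscr C_j$, and $q_ja_j\notin q_iG$ for $i\ne j$.

Put $n'=nq_1\cdots q_k$ and let $h\in n'G\setminus L$. Let $j$ be the index attached to $\mathbb Qh$. Step 3, applied to $h/q_j$, gives
$$q_ja_j+h=q_j(a_j+h/q_j)\in\mathcal M.$$
So the open set $\{h\in n'G:A+h\subset\mathcal F^\circ\}$ lies in the proper subspace $L$, and must be empty. By Proposition 8(c), $X_\eta$ is not minimal. This completes the proof of Theorem 2. ∎

## 4. The Toeplitz property

### Proof of Theorem 5

We may assume $\mathscr B\ne\emptyset$. Let $\mathcal N$ be the set of admissible subgroups of finite index. It is closed under finite intersections and products. Give $\Gamma$ the topology generated by the cosets of members of $\mathcal N$. The proof of Lemma 9 applies verbatim with $\mathcal N$ in place of the set of lattices. In particular, $\mathcal M^*\subset\overline{\mathcal M}$.

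Conversely, let $1\ne g\in\overline{\mathcal M}$, and let $P$ be the smallest admissible subgroup containing $g$. By hypothesis $P\in\mathcal N$. For every $N\in\mathcal N$ there is $\Lambda\in\mathscr B$ with $g\in\Lambda N$, and then $P\subset\Lambda N$. Lemma 9 gives $g\in\mathcal M^*$. Since also $1\in\mathcal M$, we obtain $\mathcal M^*=\overline{\mathcal M}$. This set is both open and closed. So $\eta^*$ is continuous, and hence Toeplitz.

The arrays $\eta$ and $\eta^*$ agree on the dense open set $\mathcal M\cup(\Gamma\setminus\overline{\mathcal M})$. Let $E\subset\Gamma$ be finite. Then $S_h\eta|_E=S_h\eta^*|_E$ for a dense open set of $h$, while $S_h\eta^*|_E=\eta^*|_E$ for $h$ near $1$. Hence $S_h\eta|_E=\eta^*|_E$ for all $h$ in a coset of some $N\in\mathcal N$.

Let $Z$ be a finite transversal of $N$. Every translate $x$ of $\eta$, and hence every $x\in X_\eta$, satisfies $S_zx|_E=\eta^*|_E$ for some $z\in Z$. So $\eta^*$ lies in every orbit closure in $X_\eta$. Therefore $X_{\eta^*}$ is the unique minimal subset.

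We now have $\mathcal M^*=\mathcal M$ ⇒ (T) ⇒ (M). For the remaining implication we count cosets, as in [DKK]. Assume (M), so that $\eta\in X_{\eta^*}$. For each $N\in\mathcal N$, the support of $\eta$ then meets at most as many cosets of $N$ as the support of $\eta^*$ does. Since $\eta^*\le\eta$, the two supports meet the same cosets. Both are closed, so they coincide. ∎

### Proof of Theorem 3

If $R$ is irreducible, apply Theorem 5 with $\Gamma=G$ and $\Omega=R$.

Otherwise, let $L$ be an invariant subspace other than $0$ and $V$, and put $H=L\cap G$. The group $G/H$ is free of some rank $e\ge1$. Define
$$v(g)=\sup\{i\ge0:g\in H+2^iG\},$$
which is finite exactly when $g\notin H$. List the odd primes as $p_1,p_2,\dots$, and let $\mathscr B$ consist of the $R$-lattices
$$\Lambda_i=p_iG\cap(H+2^iG),\qquad i\ge1.$$
This is a relative version of the sets $\{2^ib_i\}$ in [DKKL, Example 3.1]. The index of $\Lambda_i$ is $p_i^d2^{ie}$, so $\mathscr B$ is primitive. Moreover,
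$$g\in\mathcal M\iff g\in p_iG\ \text{ for some }1\le i\le v(g). \tag{4}$$

*(T) fails.* Choose $a\in H$ with coprime coordinates. Then $a\in\mathcal F$. Given $n$, choose $p_i\nmid n$ and a multiple $c$ of $p_i$ with $c\equiv1\pmod n$. Then $ca\in\Lambda_i\cap(a+nG)$. So $\eta$ is not constant on $a+nG$ for any $n$.

*(M) holds.* Let $A\subset\mathcal F$ be finite. Choose $k\ge1$ larger than $v(a)$ for all $a\in A\setminus H$. The set
$$U=\{h\in p_1\cdots p_kG:v(h)=k\}$$
is open and nonempty. For $a\in A$ and $h\in U$, we have $v(a+h)=\min(v(a),k)$, and $a+h\equiv a\pmod{p_iG}$ for $i\le k$. By (4), $A+U\subset\mathcal F$. Proposition 8(b) applies.

*(Y) and (D) hold.* Let $C$ be a nonzero coset of $\Lambda_i$. Choose $g\in C\setminus H$ and $k>\max(i,v(g))$. By the Chinese remainder theorem, we may add an element of $2^kp_iG$ to $g$ so that $g\notin p_jG$ for all $j\le k$ with $j\ne i$.

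The coset $g+2^kp_1\cdots p_kG$ lies in $C$ and misses $\Lambda_j$ for all $j\le k$. It also misses $\Lambda_j$ for $j>k$, because $v<k$ on it. So $C$ meets $\mathcal F^\circ$, and Lemma 11 applies. ∎

## 5. Proofs of Theorem 4 and Corollary 6

We use Bass's theorem [La, (20.9)] in the case of a finite ring $B$: if $\mathfrak a$ is a left ideal and $Bb+\mathfrak a=B$, then $b+\mathfrak a$ contains a unit.

**Proposition 13.** *(D) implies (Y) for all primitive $R$-families if and only if $R$ is locally principal.*

*Proof.* Let $R$ be locally principal, and let $\mathscr B$ be primitive with $\mathscr D=\emptyset$. Take $\Lambda\in\mathscr B$ and $g\notin\Lambda$. By primitivity, the lattice $P=Rg+\Lambda$ lies in no member of $\mathscr B$.

Fix a prime $p$, put $B=R/pR$, and choose a surjection of left modules $\pi:B\to P/pP$. Let $\mathfrak a$ be the full preimage of the image of $\Lambda$, and let $b$ be a preimage of the image of $g$. Then $Bb+\mathfrak a=B$. By Bass's theorem, some $x_p\in g+\Lambda$ generates $P/pP$. By Nakayama's lemma, $\mathbb Z_pRx_p=\mathbb Z_pP$.

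The point $x=(x_p)\in\widehat G$ satisfies $\widehat Rx\supset P$ and lies in the open set $g+\widehat{\mathbb Z}\Lambda$. By Corollary 10(iii), points of $G$ close to $x$ lie in $(g+\Lambda)\cap\mathcal F^\circ$. Lemma 11 gives (Y).

Conversely, suppose $P/pP$ is not cyclic for some $R$-lattice $P$ and prime $p$. Let $\mathscr B$ consist of the maximal $R$-lattices $\Lambda$ with $pP\subset\Lambda\subsetneq P$. This family is primitive and finite, so it satisfies (D). Since $Rg+pP\ne P$ for all $g\in P$, its union is $P$. By Lemma 11, (Y) fails. ∎

**Proposition 14.** *If $R$ is principal, then (M) implies (D) and (Y) for every primitive $R$-family. Otherwise, some primitive $R$-family satisfies (M) and (T), but neither (D) nor (Y).*

*Proof.* Let $R$ be principal, and let a primitive $R$-family satisfy (M). Suppose $\Delta\in\mathscr D$. It is a sum of two $R$-lattices, so $\Delta=Rg$ for some $g$. By Corollary 10(ii), $g\in\mathcal M$, so $\Delta$ lies in a member of $\mathscr B$. But $\Delta$ properly contains a member of $\mathscr B$, contradicting primitivity. So (D) holds, and Proposition 13 gives (Y).

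Now let $P$ be a non-cyclic $R$-lattice, and let $\mathscr B$ be the set of its maximal proper submodules. A simple quotient of $P$ is a finitely generated abelian group, so it is killed by a prime and is finite. Hence $\mathscr B$ is a primitive $R$-family.

Each element of $P$ generates a proper submodule. So $\mathcal M=P$, and $\eta$ is periodic. For every prime $p$, some member of $\mathscr B$ contains $pP$. Members chosen for distinct primes have sum $P$. So $P\in\mathscr D$, and both (D) and (Y) fail. ∎

*Proof of Theorem 4.* The implications (T)⇒(M) and (Y)⇒(D) always hold. The first row follows from Theorem 3, and the second from Proposition 13.

By Proposition 14, each of the remaining four equivalences forces $R$ to be principal. For principal $R$, Propositions 13 and 14 give (T)⇒(M)⇒(D)⇔(Y). It remains to decide when (D) implies (M) or (T). The first happens exactly for separating rings, by Theorem 2. The second happens exactly for irreducible rings, by Theorem 3, since (D) gives $\eta=\eta^*$. ∎

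*Proof of Corollary 6.* A product of the stated form is separating. Indeed, a proper invariant subspace is a sum of some of the $\mathbb QG_i$, and is killed by the identity element of a missing factor.

Conversely, let $R$ be commutative and separating, and use the notation of Lemma 12. The space $V_i=\ker(r_i-1)$ is nonzero and invariant, and it meets $L_i$ trivially. So $V=V_i\oplus L_i$, the module $V_i$ is simple, and $r_i$ is the projection onto $V_i$.

By (1), $r_jr_i=0$ for $j\ne i$. Since $\sum_iV_i$ contains $u$, it equals $V$. Thus the $r_i$ are orthogonal idempotents with sum $1$. Each $R_i=r_iR$ acts faithfully and irreducibly on $V_i$. So $\mathbb QR_i$ is a number field over which $V_i$ has dimension one. Taking $G_i=r_iG$ gives the decomposition.

The $R$-lattices are direct sums of $R_i$-lattices. Up to isomorphism, the latter are exactly the nonzero ideals of $R_i$. The remaining claims follow from the standard fact that an order in a number field is maximal if and only if all its nonzero ideals are locally principal. ∎

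## 6. A minimal subset that is not a 𝓑-free system

**Proposition 15.** *In $\mathbb Z^2$, let $\mathscr B=\{\Lambda_k:k\ge0\}$, where*
$$\Lambda_k=\{(x,y):y\equiv3^kx \pmod{3^{k+1}}\}.$$
*The minimal subset of $X_\eta$ contains no $\mathscr B'$-free array, for any family of lattices $\mathscr B'$.*

*Proof.* Every $\mathscr B'$-free array is invariant under $g\mapsto-g$. We show that no $z\in X_0$ has this symmetry.

For $y\ne0$ write $y=3^sy'$ with $3\nmid y'$. Then $(x,y)\in\mathcal M$ if and only if $x\equiv y'\pmod3$, or both $s\ge1$ and $3\mid x$. Every row of $\eta$ has period $3$. Call a row *thin* if its support is a single class modulo $3$. Row $y\ne0$ is thin exactly when $3\mid y$, and its support is then $-y'+3\mathbb Z$.

Stable patterns occur arbitrarily far above row $0$. So each $z\in X_0$ is a limit of shifts $S_{(x_0,y_n)}\eta$, where $x_0\in\{0,1,2\}$, $y_n\to\infty$, and $y_n$ is constant modulo $9$. The thin rows of $z$ are therefore indexed by a coset of $3\mathbb Z$. Their supports are the two classes $-x_0\pm1+3\mathbb Z$. Both classes occur, as one sees from the rows with $y+y_n\equiv\pm3\pmod9$.

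Suppose $z(-g)=z(g)$ for all $g$. Then the coset indexing the thin rows is $3\mathbb Z$. The pair of classes $-x_0\pm1+3\mathbb Z$ is also symmetric, so $x_0=0$. Hence row $0$ has support $1+3\mathbb Z$ or $-1+3\mathbb Z$. Neither is symmetric, a contradiction. ∎

## References

- **[ADK]** F. Araújo, A. Dymek, J. Kułaga-Przymus, *𝔅-free integers in number fields and dynamics*, arXiv:1507.00855v2 (2026).
- **[Ar]** F. Araújo, *Sarnak's program for Erdős sieves. Part I: Topological dynamics and light tails*, arXiv:2602.24031.
- **[CP]** M. I. Cortez, S. Petite, *G-odometers and their almost one-to-one extensions*, J. London Math. Soc. 78 (2008).
- **[Dy]** A. Dymek, *Proximality of multidimensional 𝓑-free systems*, Discrete Contin. Dyn. Syst. 41 (2021), 3709–3724.
- **[DKK]** A. Dymek, S. Kasjan, J. Kułaga-Przymus, *Minimality of 𝔅-free systems in number fields*, arXiv:2207.05396; Discrete Contin. Dyn. Syst. (2023). Statements are quoted from the arXiv version.
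- **[DKKL]** A. Dymek, S. Kasjan, J. Kułaga-Przymus, M. Lemańczyk, *𝓑-free sets and dynamics*, Trans. Amer. Math. Soc. 370 (2018).
- **[KKL]** S. Kasjan, G. Keller, M. Lemańczyk, *Dynamics of 𝓑-free sets: a view through the window*, Int. Math. Res. Not. (2019).
- **[Ke]** G. Keller, *Generalized heredity in 𝓑-free systems*, Stoch. Dyn. 21 (2021).
- **[KR]** G. Keller, C. Richard, *Dynamics on the graph of the torus parametrization*, Ergodic Theory Dynam. Systems 38 (2018), 1048–1085.
- **[La]** T. Y. Lam, *A First Course in Noncommutative Rings*, 2nd ed., Springer, 2001.
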